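\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Nmax}{\mathcal N_M}
\newcommand{\Eh}{\widehat E}

\title{Sharp Resonance Criterion and Rare Extended States\\ on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman, Shamis and Warzel found two spectral windows in which the Anderson model on the complete graph has \v{S}eba statistics, with eigenfunctions delocalized in $\ell^1$ but not in $\ell^2$. We give a necessary and sufficient condition for these statistics, for any i.i.d.\ potential with a standard Poisson local limit. For the Gaussian potential we classify all local limits inside the spectrum, including a new family at the critical coupling. We then find the most delocalized eigenfunction in a macroscopic energy interval. Both \v{S}eba bands contain rare states which are delocalized in $\ell^2$. Their maximal participation number is logarithmic in the size of the band, with an explicit constant and Gumbel fluctuations. Away from the bands it is an integer-valued step function of the energy.
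\end{abstract}

\section{The Anderson model on the complete graph}

\subsection{The operator and its delocalized states}

We consider the $M\times M$ matrix
\begin{equation}\label{eq:H}
H_M=-|\varphi_0\rangle\langle\varphi_0|+\operatorname{diag}(v_1,\dots,v_M),\qquad \varphi_0=(1,\dots,1)/\sqrt M ,
\end{equation}
with i.i.d.\ $v_x$. Except in Sections~\ref{sec:micro} and~\ref{sec:general}, the potential is that of \cite{ASW}:
\[
v_x=\kappa V(x),\qquad \kappa=\lambda/\sqrt{2\ln M},
\]
where $V(x)$ has the standard Gaussian density $\varrho$. The spectrum then fills $[-\lambda,\lambda]\cup\{-1\}$. The spread of an eigenfunction is measured by
\[
N(\psi)=\|\psi\|_2^2/\|\psi\|_\infty^2,\qquad N_1(\psi)=\|\psi\|_1/\|\psi\|_\infty .
\]
Delocalization in $\ell^2$ means that the \emph{participation number} $N$ diverges, and delocalization in $\ell^1$ that $N_1$ does.

The main theorem of \cite{ASW}, Theorem~6.1 there, concerns microscopic windows at energies $E=O(\kappa^2)$ and, if $\lambda>\sqrt2$, at suitable energies near $-1$. In these the eigenvalues converge to a \v{S}eba process, $N_1\to\infty$, and $N$ stays bounded in probability. We improve this in two ways.

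First, we treat every window inside the spectrum and every $\lambda$, which may depend on $M$ (Theorem~\ref{thm:local}). The band at $0$ has width of order $\kappa$ rather than $\kappa^2$, and so contains the bulk of the eigenvalues. The band at $-1$ exists also at $\lambda=\sqrt2$. It turns into a single extended state at a distance of order $\ln\ln M/\ln M$ below $\sqrt 2$, through a new family of point processes. We also obtain the exact asymptotics of $N_1$.

Second, we control all eigenfunctions in a fixed interval $I$ at once (Theorem~\ref{thm:global}). Let $\Nmax(I)$ be the maximum of $N(\psi)$ over the eigenvalues in $I$, and define $s_*\approx0.854$ by
\begin{equation}\label{eq:sstar}
g(s_*)=1,\qquad g(s):=\int_0^1\frac{e^{sy^2}-1}{y^2}\,dy .
\end{equation}
To leading order the result is as follows.
\begin{center}
\begin{tabular}{l|l}
interval $I\subset(-\lambda,\lambda)$ & $\Nmax(I)$\\ \hline
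at distance $E_I\ne\lambda/\sqrt2$ from $0$, with $0,-1\notin I$ & $\lfloor\lambda^2/E_I^2\rfloor$\\
around $0$ & $s_*^{-1}\ln M$\\
around $-1$, $\lambda>\sqrt2$ & $s_*^{-1}(1-2/\lambda^2)\ln M$\\
around $-1$, $\lambda=\sqrt2$ & $s_*^{-1}\ln\ln M$\\
around $-1$, $\lambda<\sqrt2$ & of order $M^{2/\lambda^2-1}/\ln M$
\end{tabular}
\end{center}
Thus resonances through a single channel do produce $\ell^2$-delocalized states, although these are too rare to appear in a window chosen in advance. In the three middle cases the fluctuations of $\Nmax(I)$ are of order one and follow a Gumbel law.

\subsection{The resonance parameter}

The local results come from a statement which does not use the Gaussian law (Theorem~\ref{thm:general}). To a scaling window we attach one complex number $w_M$, the mean of the rescaled secular function one level spacing above the real axis. A band of hybridized states forms exactly when $w_M$ stays bounded. The limit is the \v{S}eba process at level $\alpha$ exactly when $w_M\to\alpha+i\pi$.

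\subsection{Relation to earlier work}

Localization for \eqref{eq:H} was studied by Bogachev and Molchanov \cite{BM}. Ossipov \cite{O} computed averaged eigenfunction moments at $E=0$ by supersymmetry. Dubail et al.\ \cite{DBSPH} analyzed spacings and participation ratios for the related arrowhead matrices. The \v{S}eba process goes back to \cite{Seba,AS,BGS}.

The closest work is \cite{ASW}, from which we take the scaling and the splitting of the secular function into a near and a far part. Its Theorems~6.3 and~6.4 prove localization in windows at energies other than $0$ and $-1$, and the existence of a single extended state for $\lambda<\sqrt2$. These two regimes reappear in our classification. The description of a Herglotz function by its poles and its value at $i$, with the linear term arising from mass that escapes to infinity, is as in \cite{AW}.

The function $g$ occurs in Darling's limit law for the ratio of a heavy-tailed sum to its largest term \cite{Darling}. Gumbel laws have recently been obtained for the largest eigenvector entries in the Wigner and Rosenzweig--Porter ensembles \cite{Osman,FSS}. Our question concerns the opposite extreme, the normalized eigenvector whose largest entry is smallest.

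\section{The microscopic perspective}\label{sec:micro}

Let the law of $v_x$ have no atoms. For a reference energy $E$ and a scale $\Delta>0$ put
\[
\omega=\Big\{\frac{v_x-E}{\Delta}:1\le x\le M\Big\},\qquad
G(z)=\sum_{y\in\omega}\frac1{y-z}-M\Delta .
\]
The eigenvalue equation at energy $E'$ reads $(v_x-E')\psi(x)=M^{-1}\sum_{x'}\psi(x')$. Hence the eigenvalues are the numbers $E+u\Delta$ with $G(u)=0$, and the eigenfunction has the entries $1/(y-u)$, $y\in\omega$. There is one zero in each \emph{gap} of $\omega$, that is, in each bounded component of $\R\setminus\omega$. In this normalization
\begin{equation}\label{eq:norms}
\|\psi\|_2^2=G'(u),\qquad \langle\varphi_0,\psi\rangle^2=M\Delta^2,\qquad N(\psi)=N_\omega(u),
\end{equation}
where for any configuration $Y$ we write
\[
d_Y(u)=\dist(u,Y),\qquad N_Y(u)=\sum_{y\in Y}\frac{d_Y(u)^2}{(y-u)^2}.
\]
Let $\nu$ be the intensity measure of $\omega$, which has total mass $M$, and set
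\[
w=\Ex\,G(i),\qquad \beta=\int\frac{\nu(dy)}{\sqrt{1+y^2}} .
\]
We shall repeatedly use the identity
\begin{equation}\label{eq:id}
\frac1{y-z}=\frac{y}{1+y^2}+\frac{z}{1+y^2}+\frac{1+z^2}{(y-z)(1+y^2)} .
\end{equation}
Throughout, $c$ and $C$ denote positive constants independent of $M$. ``With high probability'' means with probability tending to one.

\section{The tilted \v{S}eba process}

\subsection{Definition}

Let $\Pi$ be the Poisson process of intensity one on $\R$. By \cite[Section~4]{AW}, almost surely
\[
S(z)=\lim_{R\to\infty}\sum_{y\in\Pi\cap[-R,R]}\frac1{y-z}
\]
exists for $\Im z>0$, and $S(i\eta)\to i\pi$ as $\eta\to\infty$. By \eqref{eq:id}, $S$ extends meromorphically, and it increases from $-\infty$ to $+\infty$ in each gap of $\Pi$.

\begin{definition}
The \emph{\v{S}eba process at level $\alpha\in\R$ with tilt $a\ge0$} consists of $\Pi$ and the solutions of $S(u)+au+\alpha=0$. For $a=0$ it is the \v{S}eba process of \cite{ASW}.
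\end{definition}

For $a>0$ this is the equation of one level coupled equally to all points of $\Pi$, a Poisson version of the model of \cite{BJ}. Its solutions obey the sum rule
\begin{equation}\label{eq:sumrule}
\sum_u\frac{a}{S'(u)+a}=1 .
\end{equation}
Indeed, $-1/(S(z)+az+\alpha)$ is a meromorphic Herglotz function whose spectral measure consists of the atoms $1/(S'(u)+a)$. It is asymptotic to $-1/(az)$ along the imaginary axis, so the total mass is $1/a$.

\subsection{Gaps with a large participation number}

For a large parameter $n$ and $t\in\R$ put
\begin{equation}\label{eq:par}
\ell=\ln n,\qquad D=\ell^2,\qquad L=\ell^{16},\qquad K_t=\frac{\ell-\ln\ell+t}{s_*},\qquad c_*=\frac{2e^{2s_*}}{s_*}.
\end{equation}
Since $g(s)>s+s^2/6$ for $s>0$, we have $s_*<7/8$.

\begin{definition}
A configuration $Y\subset[-L,L]$ is \emph{$t$-exceptional at level $\alpha$} if
\begin{enumerate}[i.]
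\item $Y$ has at most $4L$ points, and has a smallest positive point $y_1\le D$;
\item the solution $u\in(0,y_1)$ of $\sum_{y\in Y\cup\{0\}}(y-u)^{-1}=-\alpha$ satisfies $N_{Y\cup\{0\}}(u)>K_t$.
\end{enumerate}
We denote by $q_t(\alpha)$ the probability that $\Pi\cap[-L,L]$ has this property.
\end{definition}

Integration over the level removes the constraint imposed by the secular equation. This gives the following asymptotics.

\begin{proposition}\label{prop:rate}
Let $0\le f_n\le2$ be measurable, with $f_n(\alpha)\to1$ as $(n,\alpha)\to(\infty,0)$. Then
\[
n\int q_t(\alpha)f_n(\alpha)\,d\alpha\ \longrightarrow\ c_*e^{-t}.
\]
\end{proposition}

\begin{proof}
Write $K=K_t$, $d=d_\Pi(0)$ and $N=N_\Pi(0)$. For fixed $Y$, change variables from $\alpha\in\R$ to $u\in(0,y_1)$. The Jacobian is $\sum_{y\in Y\cup\{0\}}(y-u)^{-2}$. Now move the origin to $u$. The largest negative point $y_-$ of $\Pi$ lies at $-u$ with density $e^{-u}$, and given $y_-$ the other points are Poisson outside $[y_-,0]$. Since $e^{-u}$ is also the probability that $y_1>u$, we obtain
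\begin{equation}\label{eq:palm}
\int q_tf_n\,d\alpha=\Ex\big[d^{-2}N_L\,f_n(-S_L);\ N_L>K,\ \mathcal C\big].
\end{equation}
Here $N_L=\sum d^2/y^2$ and $S_L=\sum1/y$ are summed over $\Pi\cap[y_--L,y_-+L]$. The event $\mathcal C$ is that this set has at most $4L+1$ points and that the gap containing $0$ has length at most $D$.

Lemma~\ref{lem:tail} in the appendix gives the asymptotics of $J(K)=\Ex[d^{-2}N;N>K]$. It implies
\[
nJ(K+o(1))\to c_*e^{-t},\qquad nJ(2K)\to0,
\]
and that the event $d<cK$ contributes $o(1/n)$ to $J(K+o(1))$, for a suitable $c$. As $N_L\le N$, we may restrict \eqref{eq:palm} to the event $\{d\ge cK,\ N\le2K\}$. There $d^{-2}N=O(1/K)$, so events of probability $O(e^{-c\ell^2})$ may be discarded as well.

By Bernstein's inequality and the exponential tail of the gap, outside such an event $\mathcal C$ holds, $\sum_{|y|>L/2}y^{-2}\le C/L$, and at most $8D$ points satisfy $\big||y|-L\big|\le D$. Then
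\[
N-N_L=O(D^2/L),\qquad S_L-\widetilde S=O(D/L),\qquad \widetilde S:=\sum_{y\in\Pi,\,|y|\le L}\frac1y .
\]
Condition on the absolute values of the points of $\Pi$, which determine $d$ and $N$. The signs are then independent and symmetric. So $\widetilde S$ has conditional mean zero and variance at most $d^{-2}N=O(1/K)$. By Chebyshev's inequality $f_n(-S_L)$ may be replaced by $1$, and \eqref{eq:palm} equals $(1+o(1))J(K)$.
\end{proof}

The next bound will show that exceptional gaps do not come in clusters.

\begin{lemma}\label{lem:two}
Let $Y$ be a random finite subset of an interval $\Lambda$ of length $H\ge1$. Suppose that $\Ex\prod_{y\in Y}f(y)\le\exp\int_\Lambda(f-1)\,d\nu$ for all bounded $f\ge0$, where $\nu$ has density between $0.99$ and $1.01$. For $j=1,2$, the probability that $j$ distinct gaps of $Y$ each contain a point $u$ with $N_Y(u)>K$ is at most $CH^{2j}e^{-jK/2}$. This remains true if one fixed point of $\Lambda$ is added to $Y$.
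\end{lemma}

\begin{proof}
For such a point $u$ choose integers $p,r$ with $u\in[p,p+1)$ and $d_Y(u)\in[r,r+1)$. The interval $O=(p+1-r,p+r)$, which is empty if $r=0$, lies in the gap of $u$. Moreover
\[
N_Y(u)\le\sum_{y\in Y}\phi(y),\qquad \phi(y)=\min\Big\{1,\frac{(r+1)^2}{\dist(y,[p,p+1])^2}\Big\},\qquad \int_{\R\setminus O}\phi\le2r+6 .
\]
For $j=2$ there are $O(H^4)$ choices of $(O,\phi)$ and $(O',\phi')$, with $O,O'$ disjoint subsets of $\Lambda$. Fix one, and let $f=0$ on $O\cup O'$ and $f=e^{(\phi+\phi')/2}$ elsewhere. By convexity $e^{(\phi+\phi')/2}-1\le\frac{e-1}2(\phi+\phi')$. So each of the two gaps contributes to $\int(f-1)\,d\nu$ at most
\[
-0.99\,(2r-1)+1.01\cdot0.86\,(2r+6)\le7 .
\]
On the event in question $\prod f(y)\ge e^{K}$, and Markov's inequality applies. For $j=1$ take $O'=\emptyset$ and $\phi'=0$. An added point changes each sum $\sum\phi$ by at most one.
\end{proof}

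\section{Scaling limits for a general potential}\label{sec:general}

In this section the law of $v_x$ is atomless and otherwise arbitrary, and it may depend on $M$. Convergence means joint convergence in distribution of $\omega$, of the rescaled eigenvalues, and of the quantities attached to the eigenvalues in bounded windows. Error terms are understood in probability.

\begin{theorem}[Resonance criterion]\label{thm:general}
Let $E_M,\Delta_M$ be such that $\nu_M$ converges vaguely to Lebesgue measure. Then $\omega$ and the rescaled eigenvalues converge to the \v{S}eba process at level $\alpha$ (without tilt) if and only if $w_M\to\alpha+i\pi$. More precisely, every subsequence has a further subsequence of one of the following two types.
\begin{enumerate}
\item $w_M\to\alpha+i(\pi+a)$ and $M\Delta_M^2\to b$, with $\alpha\in\R$ and $0\le b\le a<\infty$. Then $\omega\to\Pi$, and the eigenvalues converge to the solutions of
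\[
S(u)+au+\alpha+\sqrt{a-b}\,\chi=0 ,
\]
where $\chi$ is a standard Gaussian independent of $\Pi$. For the eigenvalue tending to $u$,
\begin{equation}\label{eq:eflimit}
N(\psi)\to d_\Pi(u)^2\,(S'(u)+a),\qquad \frac{\langle\varphi_0,\psi\rangle^2}{\|\psi\|_2^2}\to\frac b{S'(u)+a}.
\end{equation}
\item $|w_M|\to\infty$ and $-\Re w_M/\Im w_M\to\tau\in[-\infty,\infty]$. Then $\omega\to\Pi$, and exactly one eigenvalue $u_M$ tends to each $y\in\Pi$. It satisfies
\[
N(\psi)\to1,\qquad d_\omega(u_M)\,|\Re w_M+y\Im w_M|\to1 .
\]
If $\tau$ is finite, one more eigenvalue tends to $\tau$, with $N(\psi)/\Im w_M\to d_\Pi(\tau)^2$. There are no others in bounded windows.
\end{enumerate}
In both cases $N_1(\psi)=1+(1+o(1))\,\beta_M\,d_\omega(u_M)$ for each of these eigenvalues $u_M$.
\end{theorem}

\begin{proof}
The hypothesis gives $\omega\to\Pi$. Suppose that $w_M\to\alpha+i(\pi+a)$. As $\Im w_M=\int(1+y^2)^{-1}d\nu_M$, we have $a\ge0$, and
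\begin{equation}\label{eq:escape}
\frac{\nu_M(dy)}{1+y^2}\ \longrightarrow\ \frac{dy}{1+y^2}+a\,\delta_\infty
\end{equation}
weakly on $\R\cup\{\infty\}$. For fixed $R$, the Cauchy--Schwarz inequality gives
\[
M\Delta_M=\int_{|y|>R}\frac{y\,\nu_M(dy)}{1+y^2}+O(1)\le\Big(M\int_{|y|>R}\frac{\nu_M(dy)}{1+y^2}\Big)^{1/2}+O(1).
\]
Thus $\limsup M\Delta_M^2\le a$, and the two types are exhaustive.

\emph{Type 1.} Let $f(y)=\phi(y)+(\theta_1y+\theta_2)/(1+y^2)$, with real $\theta_1,\theta_2$ and real $\phi\in C_c(\R)$. Then $\nu_M(f)=\theta_1M\Delta_M+O(1)$. By \eqref{eq:escape},
\[
r_M:=\int(e^{if}-1-if)\,d\nu_M\to r-\tfrac12a\theta_1^2,\qquad r:=\int(e^{if}-1-if)\,dy .
\]
Independence yields
\[
\Ex\exp\Big(i\sum_{y\in\omega}f(y)-i\nu_M(f)\Big)=\Big(1+\frac{i\nu_M(f)+r_M}M\Big)^Me^{-i\nu_M(f)}\to e^{r-(a-b)\theta_1^2/2}.
\]
The factor $e^r$ is the characteristic functional of the compensated Poisson process. Hence
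\[
(\omega,G(i))\to\big(\Pi,\ S(i)+\alpha+\sqrt{a-b}\,\chi+ia\big).
\]
By Skorokhod's theorem we may assume almost sure convergence. From \eqref{eq:id},
\begin{equation}\label{eq:rep}
G(z)=\Re G(i)+z\Im G(i)+\sum_{y\in\omega}\frac{1+z^2}{(y-z)(1+y^2)},
\end{equation}
and the same formula holds for $S$. For bounded $z$, the terms with $|y|>R$ add up to $O(\Im G(i)/R)$. Therefore $G(z)\to S(z)+az+\alpha+\sqrt{a-b}\,\chi$ locally uniformly on $\mathbb C\setminus\Pi$. The zero in each gap converges, as does $G'$ at that zero. Now \eqref{eq:norms} gives \eqref{eq:eflimit}.

\emph{Type 2.} Here $w_M/|w_M|\to e^{i\theta}$ with $\tau=-\cot\theta$. Since $\Ex|G(i)-w_M|^2\le\Im w_M$, also $G(i)/|w_M|\to e^{i\theta}$. Again we assume almost sure convergence. Fix $R$ and put
\[
T(z)=G(z)-\sum_{y\in\omega,\,|y|\le R}\frac1{y-z},\qquad P_\omega(z)=\prod_{y\in\omega,\,|y|\le R}(y-z).
\]
By \eqref{eq:rep} and the bound following it, $T(z)/|w_M|\to\cos\theta+z\sin\theta$ locally uniformly in $|z|<R$. Hence
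\[
P_\omega(z)\,G(z)/|w_M|\to P_\Pi(z)(\cos\theta+z\sin\theta).
\]
Almost surely $\tau\notin\Pi$, so the limit has simple zeros, and Hurwitz's theorem locates the eigenvalues. If $u_M\to y\in\Pi$, then $1/d_\omega(u_M)=|T(u_M)|+O(1)$ and $G'(u_M)=d_\omega(u_M)^{-2}+O(|w_M|)$. If $u_M\to\tau$, then $G'(u_M)/|w_M|\to\sin\theta$. These are the claims.

\emph{The $\ell^1$ norm.} By Fatou's lemma $\beta_M\to\infty$. The sum $\sum_{y\in\omega}(1+y^2)^{-1/2}$ has mean $\beta_M$ and variance at most $\beta_M$, so it is $(1+o(1))\beta_M$. Its terms with $|y|>R$ agree with those of $\|\psi\|_1$ up to a factor $1+O(1/R)$. The other terms of $\|\psi\|_1$ add up to $1/d_\omega(u_M)+O(1)$. Let $M\to\infty$ and then $R\to\infty$.

\emph{The criterion.} Sufficiency is type 1 with $a=b=0$. A limit of type 2 is not a \v{S}eba process, since it has eigenvalues on $\Pi$. In a limit of type 1, $S$ takes the same value at all eigenvalues only if $a=0$, and this value is then $-\alpha$. This proves necessity.
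\end{proof}

\section{Estimates for the Gaussian potential}

We return to $v_x=\kappa V(x)$. We allow $\lambda=\lambda_M\to\lambda_\infty\in(0,\infty)$, and fix a compact interval $I\subset(-\lambda_\infty,\lambda_\infty)$. All estimates are uniform in $E\in I$, for large $M$.

\subsection{The mean}

At energy $E$ we put $\xi=E/\kappa$ and use the scale $\Delta(E)=\kappa/(M\varrho(\xi))$. Thus $v_x$ has density $1/(M\Delta(E))$, and $M\Delta(E)=\sqrt{2\pi}\,\kappa M^{E^2/\lambda^2}$. With $\delta=\Delta/\kappa$, there is $c_0>0$ such that $\delta(1+|\xi|)\le M^{-3c_0}$. Consequently
\begin{equation}\label{eq:flat}
\frac{d\nu}{dy}=\frac{\Delta(E)}{\Delta(E+y\Delta(E))}=e^{-\xi\delta y-\delta^2y^2/2}=1+O(M^{-2c_0}),\qquad |y|\le M^{c_0}.
\end{equation}
Define
\[
h(\xi)=-e^{-\xi^2/2}\int_0^\xi e^{s^2/2}ds,\qquad \alpha(E)=\frac{h(\xi)-\kappa}{\varrho(\xi)},\qquad a(E)=\frac{M\Delta(E)^2}{\kappa^2+E^2}.
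\]

\begin{lemma}\label{lem:mean}
The function $\alpha$ has a zero $\Eh=-1-\kappa^2+O(\kappa^4)$, and
\begin{align}
w&=\alpha(E)+i(\pi+a(E))+a(E)\,O\big(\delta+(1+\xi^2)^{-1}\big),\label{eq:w}\\
\alpha(E)&=-\big(1+O(\xi^{-2})\big)\,M\Delta(E)\,(E-\Eh)/E\qquad(|\xi|\ge1),\label{eq:alpha}\\
\alpha'(E)&=-(1+E)\,M\Delta(E)/\kappa^2,\label{eq:alphaprime}\\
\beta&=(1+o(1))\Big(2\ln M+\frac1{(1+|\xi|)\varrho(\xi)}\Big).\label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
Let $m(\zeta)=\int\varrho(v)(v-\zeta)^{-1}dv=i\int_0^\infty e^{i\zeta s-s^2/2}ds$. It solves $m'=-1-\zeta m$, so $m=h+i\pi\varrho$ on $\R$. The equation $h'=-1-\xi h$ gives \eqref{eq:alphaprime}. Integration by parts shows that for $\Im\zeta\ge0$ and $|\zeta|\to\infty$,
\[
m=-\zeta^{-1}-\zeta^{-3}+O(|\zeta|^{-5}),\qquad m'=\zeta^{-2}+O(|\zeta|^{-4}),\qquad m''=O(|\zeta|^{-3}).
\]
Now $w=(m(\xi+i\delta)-\kappa)/\varrho(\xi)$ and $a(E)=\delta/((1+\xi^2)\varrho(\xi))$, so Taylor's formula gives \eqref{eq:w}.

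Next, $\alpha/(M\Delta)=h(E/\kappa)/\kappa-1$. The expansion of $m$ gives the zero $\Eh$, and \eqref{eq:alpha} for $E\ge-1/2$. For $E\le-1/2$ the derivative of this expression is $E^{-2}+O(\kappa^2)$, and we integrate it from $\Eh$.

Finally, $\beta=\varrho(\xi)^{-1}\int\varrho(v)((v-\xi)^2+\delta^2)^{-1/2}dv$. For $|v-\xi|\le1/(1+|\xi|)$ we have $\varrho(v)/\varrho(\xi)=1+O((1+|\xi|)|v-\xi|)$, so this region contributes $2\ln M+O(1+\xi^2)$. The rest contributes $O(1)$ for bounded $\xi$. For $|\xi|\to\infty$ it contributes $(1+o(1))/(|\xi|\varrho(\xi))$, since the part with $|v|>|\xi|^{1/2}$ is negligible.
\end{proof}

The transition near $-1$ will be governed by
\begin{equation}\label{eq:A}
A_M:=M\Delta(\Eh)^2=(1+o(1))\,\pi e^2\lambda^2\,\frac{M^{2/\lambda^2-1}}{\ln M}.
\end{equation}

\subsection{The far part}

\begin{lemma}\label{lem:far}
Let $2\le R\le M^{c_0}$, $\gamma=1/R+a(E)$, and $T(u)=\sum_{y\in\omega,\,|y|>R}(y-u)^{-1}-M\Delta$. For $s>0$, outside an event of probability $Ce^{-c\min\{s^2/\gamma,\,sR\}}$,
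\[
|T(u)-\alpha(E)|+T'(u)\le C(1+|u|)(\gamma+s)\qquad\text{for all }|u|\le R/2 .
\]
The same holds if one site is omitted from $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:id}, $|T(u)-\Re T(i)|+T'(u)\le C(1+|u|)\Im T(i)$. By \eqref{eq:flat} and \eqref{eq:w},
\[
\Ex\,T(i)=w-\int_{|y|\le R}\frac{\nu(dy)}{y-i}=\alpha(E)+O(\gamma).
\]
The independent summands of $T(i)$ are bounded by $1/R$, and their variances add up to at most $\Ex\Im T(i)=O(\gamma)$. Apply Bernstein's inequality to the real and imaginary parts. Omitting a site changes the mean by $(\alpha(E)+M\Delta+O(\gamma))/M=h(\xi)\delta+O(\gamma/M)$, which is $O(\gamma)$.
\end{proof}

\subsection{Resonant clusters}

When $|\alpha(E)|$ is large, an eigenfunction can spread only over a tight cluster of potential values.

\begin{lemma}\label{lem:cluster}
Fix an integer $k\ge1$ and $0<\eta\le1/2$. There is $C_0$ such that, if $X:=|\alpha(E)|\ge C_0(1+a(E))$, the following hold outside an event of probability $CX^{-k(1-\eta)}$.
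\begin{enumerate}[i.]
\item Every zero $u\in[-1,1]$ of $G$ has $N_\omega(u)\le k+8X^{-\eta}$.
\item If $k$ points of $\omega$ lie in a subinterval of $[-\frac12,\frac12]$ of length $\theta/X$, with $\theta\le1$, then some zero $u\in[-1,1]$ has $N_\omega(u)\ge k/(1+2\theta)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=X^{\eta-1}$. We may assume that:
\begin{itemize}
\item $|T-\alpha(E)|+T'\le X/4$ on $[-1,1]$, by Lemma~\ref{lem:far} with $R=2$ and $s=X/C_0$;
\item $[-2,2]$ contains at most $X^{\eta/4}$ points, which fails with probability $O(e^{-X^{\eta/4}})$;
\item no subinterval of $[-2,2]$ of length $4r$ contains $k+1$ points, which fails with probability $O(r^k)$.
\end{itemize}

{\it i.} At a zero, the terms with $|y|\le2$ have a sum of modulus at least $3X/4$. So $d:=d_\omega(u)\le2X^{\eta/4-1}$. At most $k$ points lie within $r$ of $u$, whence
\[
N_\omega(u)\le k+d^2\big(X^{\eta/4}r^{-2}+X\big)\le k+8X^{-\eta}.
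\]

{\it ii.} Let $U$ be the convex hull of the $k$ points. No other point lies within $2r$ of $U$. For large $C_0$ and $\dist(u,U)\le r$ it follows that
\[
\Big|G(u)-\alpha(E)-\sum_{y\in\omega\cap U}\frac1{y-u}\Big|\le\frac X4+\frac{X^{\eta/4}}r\le\frac X2 .
\]
Since $k/r<X/2$, $G$ has the sign of $\alpha(E)$ at distance $r$ on both sides of $U$. But $G$ tends to $+\infty$ just to the left of $U$ and to $-\infty$ just to the right. So there is a zero with $0<d=\dist(u,U)<r$. At this zero the $k$ terms have the same sign, which forces $1/d\le3X/2$. Hence $N_\omega(u)\ge kd^2/(d+\theta/X)^2\ge k/(1+2\theta)^2$.
\end{proof}

\section{The main results}

\subsection{The local phase diagram}

\begin{theorem}[Local limits]\label{thm:local}
Let $\lambda_M\to\lambda_\infty\in(0,\infty)$ and $E_M\to E_\infty\in(-\lambda_\infty,\lambda_\infty)$, and put $\xi_M=E_M/\kappa$. In the window at $E_M$ of scale $\Delta(E_M)$ the following holds.
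\begin{enumerate}[i.]
\item If $\xi_M\to\xi\in\R$, the limit is the \v{S}eba process at level $-\sqrt{2\pi}\int_0^\xi e^{s^2/2}ds$. Moreover $N(\psi)\to N_\Pi(u)$ and $N_1(\psi)/\ln M\to2d_\Pi(u)$.
\item If $E_\infty=-1$, $A_M\to a<\infty$ and $M\Delta(\Eh)(E_M-\Eh)\to\alpha\in\R$, the limit is the \v{S}eba process at level $\alpha$ with tilt $a$. Moreover \eqref{eq:eflimit} holds with $b=a$, and $N_1(\psi)/(M\Delta(\Eh))\to d_\Pi(u)$.
\item If $E_\infty=-1$, $A_M\to\infty$ and $(\Eh-E_M)/\Delta(\Eh)\to\tau\in\R$, the eigenvalues converge to $\Pi\cup\{\tau\}$. The one at $\tau$ has $N(\psi)/A_M\to d_\Pi(\tau)^2$, and the others have $N(\psi)\to1$.
\item If no subsequence satisfies i, ii or iii, the eigenvalues converge to $\Pi$. They all have $N(\psi)\to1$ and
\begin{equation}\label{eq:l1}
N_1(\psi)=1+(1+o(1))\,\frac{1+2|\xi_M|\varrho(\xi_M)\ln M}{|E_M-\Eh|}.
\end{equation}
\end{enumerate}
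\end{theorem}

Theorem~6.1 of \cite{ASW} is contained in case i with $\xi=0$ and case ii with fixed $\lambda>\sqrt2$. By \eqref{eq:A}, $a=0$ also for $\lambda=\sqrt2$. The critical window is
\[
\frac2{\lambda_M^2}=1+\frac{\ln\ln M+s}{\ln M},\qquad\text{where}\quad a=2\pi e^{2+s}.
\]
In it $\varphi_0$ is shared among the eigenfunctions with the random weights $a/(S'(u)+a)$, which add up to one by \eqref{eq:sumrule}.

\begin{proof}
Theorem~\ref{thm:general} applies by \eqref{eq:flat}. In case i, $a(E_M)$ and $M\Delta^2$ tend to zero, and $\alpha(E_M)\to h(\xi)/\varrho(\xi)$.

In cases ii and iii, $|E_M-\Eh|\le M^{-c}$, so $\Delta(E_M)\sim\Delta(\Eh)$. Hence $a(E_M)\sim M\Delta(E_M)^2\sim A_M$, and $\alpha(E_M)=(1+o(1))M\Delta(\Eh)(E_M-\Eh)$. By \eqref{eq:w}, case ii is of type 1 with $b=a$, and case iii is of type 2 with the stated $\tau$. The claims on $N_1$ in i and ii follow from \eqref{eq:beta}.

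In case iv, $|\xi_M|\to\infty$. Suppose that $|\alpha(E_M)|\le C(1+a(E_M))$ along a subsequence. Then \eqref{eq:alpha} gives
\[
|E_M-\Eh|\le C\big(|\xi_M|\varrho(\xi_M)+\delta/|\xi_M|\big)\to0 .
\]
So $E_\infty=-1$, and the right side is at most $M^{-c}$. The asymptotics of the preceding paragraph then apply, and a further subsequence satisfies ii or iii, a contradiction. Thus $|\alpha(E_M)|/(1+a(E_M))\to\infty$. By \eqref{eq:w} only type 2 with $\tau=\pm\infty$ occurs, and $N_1=1+(1+o(1))\beta/|\alpha(E_M)|$. Inserting \eqref{eq:alpha} and \eqref{eq:beta} gives \eqref{eq:l1}.
\end{proof}

\subsection{The most delocalized eigenfunction}

\begin{theorem}[Maximal delocalization]\label{thm:global}
Fix $\lambda>0$ and a compact interval $I\subset(-\lambda,\lambda)$ with nonempty interior $I^\circ$.
\begin{enumerate}[a.]
\item Let $0,-1\notin I$ and $E_I:=\dist(0,I)\ne\lambda/\sqrt2$. Then $\Nmax(I)\to\lfloor\lambda^2/E_I^2\rfloor$ in probability.
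\item Let $-1\in I^\circ$, $0\notin I$ and $\lambda<\sqrt2$. Then $\Prob(\Nmax(I)>tA_M)\to e^{-2\sqrt t}$ for $t>0$.
\item Suppose that either
\begin{itemize}
\item $0\in I^\circ$, $-1\notin I$, and $n=M/(2\pi)$; or
\item $-1\in I^\circ$, $0\notin I$, $\lambda\ge\sqrt2$, and $n=1/A_M$.
\end{itemize}
Then for $t\in\R$ the number of eigenvalues in $I$ with $s_*N(\psi)>\ln n-\ln\ln n+t$ converges in distribution to a Poisson variable of mean $c_*e^{-t}$, where $c_*=2e^{2s_*}/s_*$. In particular
\[
\Prob\big(s_*\Nmax(I)-\ln n+\ln\ln n\le t\big)\ \longrightarrow\ \exp(-c_*e^{-t}).
\]
\end{enumerate}
\end{theorem}

To pass from windows to an interval we use a \emph{grid}: a set of energies $E$ in the interval such that the sets $E+[-\frac14,\frac14]\Delta(E)$ cover it, with boundedly many grid points per length $\Delta(E)$. Such a set exists by \eqref{eq:flat}, and it has $O(M)$ points.

\begin{proof}[Proof of part a]
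Let $k=\lfloor\lambda^2/E_I^2\rfloor\ge1$. On $I$ we have $|\alpha(E)|\asymp M\Delta(E)\ge M^c$ and $a(E)/|\alpha(E)|=O(\Delta)$. So Lemma~\ref{lem:cluster} applies at every grid point. The sum of the exceptional probabilities is at most
\[
C\int_I(M\Delta(E))^{-k(1-\eta)}\frac{dE}{\Delta(E)}\le M^{1-(1+k(1-\eta))E_I^2/\lambda^2+o(1)} .
\]
This tends to zero for small $\eta$, since $k+1>\lambda^2/E_I^2$. Thus with high probability both conclusions of the lemma hold at all grid points. In particular $\Nmax(I)\le k+o(1)$.

For the lower bound take the subinterval of $I$ of length $\kappa^2$ at distance $\kappa^2$ from the endpoint nearest to $0$. On it the density of $v_x$ is of order $p=\kappa^{-1}M^{-E_I^2/\lambda^2}$. Divide it into pieces of length $\theta/M$, with $\theta>0$ small and fixed. Each piece contains at least $k$ potential values with probability at least $c_\theta p^k$. These probabilities add up to at least
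\[
c_\theta\,\kappa^{2-k}M^{1-kE_I^2/\lambda^2}.
\]
This diverges, because either $k<\lambda^2/E_I^2$ or $k=\lambda^2/E_I^2\ge3$. Multinomial counts $n_j$ satisfy $\Prob(n_j\le k-1\text{ for all }j)\le\prod_j\Prob(n_j\le k-1)$ \cite{Mallows}. So with high probability some piece contains $k$ values. Its rescaled length is at most $C\theta/|\alpha(E)|$, and Lemma~\ref{lem:cluster}.ii gives $\Nmax(I)\ge k/(1+C\theta)^2$. Let $\theta\to0$.
\end{proof}

For the other two parts we first discard the energies far from $\Eh$.

\begin{lemma}\label{lem:outside}
Let $-1\in I^\circ$ and $0\notin I$. If $\lambda<\sqrt2$, let $W$ be a large constant. If $\lambda\ge\sqrt2$, let $W=\frac12A_M^{-1-\varepsilon}$ with fixed $\varepsilon>0$. Then there is a constant $C$ such that, with high probability, all eigenvalues $E\in I$ with $|E-\Eh|\ge W\Delta(\Eh)$ have $N(\psi)\le C$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cluster} on a grid, with $\eta=1/2$ and $k$ large. Where $|E-\Eh|\ge\kappa^2$, \eqref{eq:alpha} gives $|\alpha(E)|\ge M^c(1+a(E))$. These grid points contribute $O(M^{1-ck/2})$ to the exceptional probability. Where $|E-\Eh|=j\Delta(\Eh)\le\kappa^2$, we have $\Delta(E)\asymp\Delta(\Eh)$, $a(E)\asymp A_M$ and $|\alpha(E)|\asymp jA_M$. The lemma applies for $j\ge W$, and the contribution is at most $CW(WA_M)^{-k/2}$. Both contributions vanish in the limit if $k$ is large.
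\end{proof}

\begin{proof}[Proof of part b]
Here $A_M\to\infty$. Lemma~\ref{lem:outside} and Theorem~\ref{thm:local}.iii with $E_M=\Eh$ give $\Nmax(I)/A_M\to d_\Pi(0)^2$. Finally, $\Prob(d_\Pi(0)>r)=e^{-2r}$.
\end{proof}

\subsection{Rare extended states in the bands}

\begin{proof}[Proof of Theorem~\ref{thm:global}.c]
In both cases $n\to\infty$ and $n\le M$. We use the notation \eqref{eq:par}.

\smallskip\noindent\emph{Step 1: the core of the band.}
Fix $0<\varepsilon<\min\{\frac1{10},\frac\lambda2,\frac1{2\lambda^2}\}$, with $[-2\varepsilon,2\varepsilon]\subset I$ in the first case. Define the core by
\[
B=[-\varepsilon,\varepsilon]\qquad\text{or}\qquad B=\{E:|E-\Eh|\le n^{1+\varepsilon}\Delta(\Eh)\},
\]
respectively. In the second case $B$ has length $2n^\varepsilon/(M\Delta(\Eh))\le M^{-c}$, so $\Delta(E)\sim\Delta(\Eh)$ and $|1+E|\sim\kappa^2$ on $B$. In both cases
\[
\int_B\frac{dE}{\Delta(E)}\le Cn^{1+\varepsilon},\qquad \sup_B a(E)\le Cn^{-1/2}.
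\]
By part a or Lemma~\ref{lem:outside}, with high probability every eigenvalue in $I$ with $N(\psi)>K_t$ lies in the middle half of $B$. With high probability the leftmost quarter of $B$ contains a potential value, so the nearest potential value to the left of such an eigenvalue lies in $B$.

By \eqref{eq:alphaprime}, $\alpha$ is monotone on $B$. The image of the measure $dE/\Delta(E)$ on $B$ under $\alpha$ is $nf_n(\alpha)\,d\alpha$, where $f_n=0$ outside $\alpha(B)$ and
\[
f_n(\alpha(E))=\frac{\kappa^2}{n\,M\Delta(E)^2\,|1+E|}.
\]
In both cases $\alpha(B)\supset[-1,1]$. In the second case $f_n=1+o(1)$ on $\alpha(B)$. In the first, $f_n=e^{-\xi^2}/(1+E)$ and $|\xi|\le|\alpha(E)|+C\kappa$. So Proposition~\ref{prop:rate} applies, and
\begin{equation}\label{eq:first}
\int_Bq_t(\alpha(E))\,\frac{dE}{\Delta(E)}\to c_*e^{-t}.
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to local events.}
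For a site $x$ with $v_x\in B$ let
\[
Y_x=\Big\{\frac{v_{x'}-v_x}{\Delta(v_x)}:x'\ne x\Big\}\cap[-L,L].
\]
Call $x$ \emph{marked} if $v_x\in B$ and $Y_x$ is $t$-exceptional at level $\alpha(v_x)$. Let $Z_t$ be the number of marked sites.

Condition on $v_x=E\in B$, and apply Lemma~\ref{lem:far} to the other sites with $R=L$ and $s=\ell^{-7}$. Outside an event of probability $O(e^{-c\ell^2})$, the set $Y_x$ has at most $4L$ points, $y_1\le D$, and
\[
|T(u)-\alpha(E)|+T'(u)\le C\ell^{-5}\qquad(|u|\le D).
\]
The mean number of sites in $B$ is $O(n^{1+\varepsilon})$, so with high probability this holds for all of them.

Let $u$ be the zero of $G$ in $(0,y_1)$. The corresponding eigenvalue lies in $I$. Let $u'$ be the solution in $(0,y_1)$ of the truncated equation at level $\alpha(E)$. Subtracting the two equations gives
\[
|u-u'|\sum_{y\in Y_x\cup\{0\}}\frac1{(y-u)(y-u')}\le C\ell^{-5}.
\]
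All terms are positive. Keeping the one with $y$ nearest to $u$, we get $|u-u'|\le C\ell^{-5}D\,d_\omega(u)$. So all ratios $|y-u'|/|y-u|$ are $1+O(\ell^{-3})$. Since $D^2T'(u)=O(\ell^{-1})$,
\[
N(\psi)=(1+O(\ell^{-3}))\,N_{Y_x\cup\{0\}}(u')+O(\ell^{-1}).
\]
As $K_t=O(\ell)$, for every $\theta>0$ the number of eigenvalues in the theorem lies between $Z_{t+\theta}$ and $Z_{t-\theta}$ with high probability. It remains to prove that $Z=Z_t$ is asymptotically Poisson with mean $c_*e^{-t}$.

\smallskip\noindent\emph{Step 3: marked sites are far apart.}
Call $E,E'\in B$ \emph{close} if $|E-E'|\le3L\max\{\Delta(E),\Delta(E')\}$, and \emph{distant} otherwise. We use the same words for sites, according to their potential values. Suppose that two marked sites are close, and rescale at a grid point next to one of them. By \eqref{eq:flat}, both their windows lie in $[-5L,5L]$. So $Y=\omega\cap[-5L,5L]$ has two distinct gaps containing points with $N_Y>K_t$. This configuration satisfies the hypothesis of Lemma~\ref{lem:two}, because $(1+z/M)^M\le e^z$ for $z\ge-M$. Summing over the grid in $B$, and using $1/s_*>8/7$, we get for large $n$
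\begin{equation}\label{eq:close}
\Prob(\text{two marked sites are close})\le Cn^{1+\varepsilon}L^4e^{-K_t}\le n^{-1/30}.
\end{equation}

\smallskip\noindent\emph{Step 4: factorial moments.}
Let $Z^{[j]}$ be the number of ordered $j$-tuples of mutually distant marked sites. Condition $j$ given sites to have mutually distant values $E_1,\dots,E_j\in B$. Their windows are disjoint. By \eqref{eq:flat}, the density for the other sites to form given rescaled configurations in these windows, with $r\le4jL$ points in all, is
\[
\frac{(M-j)!}{(M-j-r)!\,M^r}\,\big(1+O(M^{-2c_0})\big)^r\Big(1-\frac{2jL(1+O(M^{-2c_0}))}M\Big)^{M-j-r}.
\]
This is uniformly $(1+o(1))e^{-2jL}$, and $e^{-2jL}$ is the corresponding density for $j$ independent Poisson processes. Hence
\[
\Ex Z^{[j]}=(1+o(1))\int_{B^j}\mathbf 1[E_1,\dots,E_j\text{ mutually distant}]\prod_{i=1}^jq_t(\alpha(E_i))\frac{dE_i}{\Delta(E_i)} .
\]
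By \eqref{eq:first}, dropping the indicator changes the integral by $O(L\sup_\alpha q_t)$. Lemma~\ref{lem:two} for one gap bounds this by $CL^3e^{-K_t/2}\to0$. Thus $\Ex Z^{[j]}\to(c_*e^{-t})^j$.

An interval of length $L\Delta(v_x)/2$ which contains the value $v_x$ of a marked site contains at most $4L+1$ potential values. So each marked site is close to $O(L)$ others. It follows that $Z\le CLZ'$, where $Z'$ is the largest size of a family of mutually distant marked sites. The falling factorial $(Z')_j$ is at most $Z^{[j]}$, so all moments of $Z'$ are bounded. By \eqref{eq:close} and the Cauchy--Schwarz inequality,
\[
0\le\Ex(Z)_j-\Ex Z^{[j]}\le\big(\Ex Z^{2j}\big)^{1/2}n^{-1/60}\le C_jL^jn^{-1/60}\to0 .
\]
All factorial moments of $Z$ therefore converge to those of the Poisson law with mean $c_*e^{-t}$.
\end{proof}

\section{Discussion}

\subsection{The tunneling criterion}

In \cite[Section~7]{ASW} a comparison of the level spacing with a tunneling amplitude leads to a heuristic condition for resonant delocalization. In our notation it asks that $\alpha(E)$ be bounded. Theorem~\ref{thm:general} shows that the condition becomes exact when it is evaluated at the complex energy $E+i\Delta$. The imaginary part is needed: $\alpha(\Eh)=0$ for every $\lambda$, but a band forms at $\Eh$ only if $A_M$ is bounded.

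\subsection{Typical and exceptional states}

Delocalization in $\ell^1$ is strictly weaker than hybridization. By \eqref{eq:l1} it holds in the Poisson regime whenever $E_M\to-1$ or $|\xi_M|\varrho(\xi_M)\ln M\to\infty$, although $N(\psi)\to1$ there.

Theorem~\ref{thm:global} is consistent with the $\ell^2$-localization proved in \cite{ASW}, which concerns prescribed windows. It shows that this localization is not uniform in the energy. It also places $\lambda/|E|=\sqrt2$ as the first of the thresholds $\lambda/|E|=\sqrt k$, $k\ge2$, at which states shared equally among $k$ sites appear.

An interval with both $0$ and $-1$ in its interior is handled by splitting it in two. We have not treated the borderline $E_I=\lambda/\sqrt2$, nor intervals with an endpoint at $0$, $-1$ or $\pm\lambda$. Unlike Theorem~\ref{thm:general}, Theorem~\ref{thm:global} is proved only for the Gaussian potential.

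\appendix

\section{A tail estimate}

\begin{lemma}\label{lem:tail}
Let $d=d_\Pi(0)$, $N=N_\Pi(0)$ and $\mu=e^{s_*}/s_*$. As $K\to\infty$,
\[
J(K):=\Ex[d^{-2}N;\,N>K]\sim\frac{2e^{2s_*}}{s_*^2}\,\frac{e^{-s_*K}}K ,
\]
and the event $d<K/(2\mu)$ contributes $o(J(K))$.
\end{lemma}

\begin{proof}
The variable $d$ has density $2e^{-2r}$. Given $d=r$ we have $N=1+Q_r$, where
\[
\ln\Ex e^{sQ_r}=2\int_r^\infty(e^{sr^2/y^2}-1)\,dy=2rg(s).
\]
So $Q_r$ has the law of a subordinator at time $r$.

For $r\le1$ take $s=1+\ln(1/r)$. Using $g(s)\le e^s$, and $N\le Ke^{s(N-K)}$ for $N\ge K\ge1$, we get
\[
\Ex[1+Q_r;\,1+Q_r>K]\le e^{2e}K(r/e)^{K-1}.
\]
Thus $r\le1$ contributes $O(Ke^{-K})$ to $J(K)$, which is negligible as $s_*<1$.

Since $g(s_*)=1$, the laws $\Prob^*(Q_r\in dz)=e^{s_*z-2r}\,\Prob(Q_r\in dz)$ are those of another subordinator. Its mean per unit time is $2g'(s_*)$. This equals $\mu$, because integration by parts gives $g(s)=1-e^s+2sg'(s)$. With $k=K-1$ and $\Phi(z)=(K+z)e^{-s_*z}\mathbf 1[z>0]$,
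\[
J(K)=2e^{-s_*k}\int_1^\infty r^{-2}\,\Ex^*\Phi(Q_r-k)\,dr+O(Ke^{-K}).
\]
For small $\sigma>0$ we have $\Phi(z)\le CKe^{-\sigma|z|}$ and $\Ex^*e^{\pm\sigma(Q_r-k)}\le e^{\pm\sigma(\mu r-k)+C\sigma^2r}$. Hence, for any $\theta>0$,
\[
\Ex^*\Phi(Q_r-k)\le CKe^{-c_\theta(r+k)}\qquad\text{if }|\mu r-k|\ge\theta k .
\]
So only $r=(1+o(1))k/\mu$ matters. We may replace $r^{-2}$ by $\mu^2/K^2$ and integrate over all $r>0$.

The measure $\int_0^\infty\Prob^*(Q_r\in\cdot)\,dr$ is, apart from the atom at $0$, the renewal measure of $Q$ sampled at the times of an independent unit Poisson process. Its steps are non-lattice with mean $\mu$. By the key renewal theorem \cite[Chapter~XI]{Feller}, $\int_0^\infty\Ex^*\phi(Q_r-k)\,dr\to\mu^{-1}\int\phi$ for directly Riemann integrable $\phi$. Applied to $e^{-s_*z}$ and $ze^{-s_*z}$ on $z>0$, this gives $\int_0^\infty\Ex^*\Phi(Q_r-k)\,dr\sim K/(\mu s_*)$. Therefore $J(K)\sim2\mu e^{-s_*k}/(s_*K)$, as claimed.
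\end{proof}

\end{document}
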